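# Exponential length and exponential rank of properly infinite $C^*$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be the universal $C^*$-algebra generated by $\mathcal O_\infty$ and a sequence of self-adjoint contractions $h_j$. It is properly infinite and its unitary group is connected. We prove that $e^{i\pi h_m}\cdots e^{i\pi h_1}$ has exponential length exactly $m\pi$, and that it is not a product of $n$ exponentials when $2n(n+1)\le m$. Thus proper infiniteness bounds neither the exponential length nor the exponential rank. Nor does it bound the diameter of a path component of the Grassmann space.

## 1. Introduction

All $C^*$-algebras and free products below are unital. For a $C^*$-algebra $B$, let $U_0(B)$ be the identity component of its unitary group $U(B)$. For $u\in U_0(B)$, let $\operatorname{cel}(u)$ be the infimum of the lengths of the unitary paths from $1$ to $u$. The *exponential length* of $B$ is
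$$\operatorname{cel}(B):=\sup\{\operatorname{cel}(u):u\in U_0(B)\}.$$
The *exponential rank* $\operatorname{cer}(B)$ is the least $n\le\infty$ such that every $u\in U_0(B)$ is a product of $n$ *exponentials* $e^{ia}$, $a=a^*\in B$. We omit the customary values $n+\varepsilon$, which do not affect finiteness. See [Ri, Ph3] for background. The *Grassmann space* of $B$ is its set of projections. The *rectifiable distance* between two projections is the infimum of the lengths of the paths of projections joining them.

The algebra $B$ is *properly infinite* if it contains a unital copy of the Cuntz algebra $\mathcal O_\infty$. Universal bounds on $\operatorname{cel}$ and $\operatorname{cer}$ are known for purely infinite simple algebras [Ph2], for the algebras of adjointable operators on standard Hilbert modules [Zh1], and for all algebras $B\otimes\mathcal O_\infty$ [Ph4]. For Grassmann spaces see [Zh2, Ph4]. The classical examples of large exponential rank are the finite algebras $C(X,M_n)$ [Ph1]. This leads to the following question.

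> *Does every properly infinite $C^*$-algebra have finite exponential length, or at least finite exponential rank?*

It is a weak form of the problem of Blanchard, Rohde and Rørdam [BRR], who asked whether every such $B$ is *$K_1$-injective*, that is, whether $U(B)/U_0(B)\to K_1(B)$ is injective. A positive solution of their problem would have given a positive answer here (see 3.5). Their problem has just been solved negatively [PI], but that theorem concerns unitaries outside $U_0(B)$. We answer the weaker question negatively as well, with an algebra whose unitary group is connected.

Let $\mathcal A$ be the universal $C^*$-algebra generated by elements $s_k,h_j$ $(k,j\ge1)$ with
$$s_k^*s_l=\delta_{kl}1,\qquad h_j=h_j^*,\qquad \|h_j\|\le1.$$
It is separable and properly infinite. The homomorphisms $s_k\mapsto s_k$, $h_j\mapsto th_j$ deform every unitary of $\mathcal A$ into $U(\mathcal O_\infty)$, which is connected [Cu]. Hence $U(\mathcal A)$ is connected. Put
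$$p:=s_1s_1^*,\qquad e:=1-p,\qquad u_m:=e^{i\pi h_m}\cdots e^{i\pi h_1}.$$
Section 2 shows that a path ending at $u_m$, applied to a suitable vector, can be confined almost entirely to a finite-dimensional space. Section 3 deduces the lower bounds.

## 2. Compressions and cohomology

Cohomology is singular with rational coefficients. Fix $m\ge1$. Given $d\ge2$, let $V=\mathbf C^d$, let $S$ be its unit sphere, and fix $\xi\in S$. Let $Y$ be the convex set of $m$-tuples $y=(y_1,\dots,y_m)$ of self-adjoint contractions on $V$.

Let $W=\ell^2(\mathbf N,V)$, with coordinate inclusions $\iota_k:V\to W$. Given $r\ge1$, put
$$W_r:=\iota_1V\oplus\dots\oplus\iota_rV,\qquad E:=\operatorname{Hom}(W_r,V\ominus\mathbf C\xi).$$
We extend the elements of $E$ by zero to operators $W\to V$. Let $\mathbf B\subset E$ be the closed unit ball for the operator norm. Let $\kappa:E\to\mathbf B$ be the nearest point retraction for the Hilbert–Schmidt norm.

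Let $\mathbf F$ be the set of finite words in the positive integers, and put
$$H:=V\oplus\big(W\otimes\ell^2(\mathbf F)\big).$$
Write $P$ for the projection of $H$ onto $V$. For $\Gamma\in\mathbf B$, let $D=(1-\Gamma^*\Gamma)^{1/2}$, acting on $W$, and define
$$S_kv=\Gamma\iota_kv\oplus(D\iota_kv\otimes\delta_\emptyset),\qquad S_k(w\otimes\delta_\alpha)=w\otimes\delta_{k\alpha}\qquad(v\in V,\ w\in W).$$
Since $\Gamma^*\Gamma+D^2=1$, the $S_k$ are isometries with orthogonal ranges. So each $\sigma=(y,\Gamma)\in Y\times\mathbf B$ gives a representation $\lambda_\sigma$ of $\mathcal A$ on $H$:
$$\lambda_\sigma(s_k)=S_k,\qquad \lambda_\sigma(h_j)=y_j\oplus0\quad(j\le m),\qquad\lambda_\sigma(h_j)=0\quad(j>m).$$
For arbitrary $\Gamma\in E$, set $\lambda_{(y,\Gamma)}=\lambda_{(y,\kappa\Gamma)}$. The map $\sigma\mapsto\lambda_\sigma(a)$ is norm-continuous for the generators $a$, hence for all $a\in\mathcal A$. Since $S_1^*\xi=\iota_1^*\Gamma^*\xi=0$, we have
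$$\lambda_\sigma(e)\xi=\xi,\qquad \lambda_\sigma(u_m)\xi=f(y):=e^{i\pi y_m}\cdots e^{i\pi y_1}\xi.\tag{1}$$

**2.1. Compression theorem.** *Let $F\subset\mathcal A$ be compact and let $\varepsilon>0$. There are $r\ge1$ and $d_0\ge2$ such that, for every $d\ge d_0$, the open set*
$$\mathcal U:=\{\sigma\in Y\times E:\ \|(1-P)\lambda_\sigma(a)\xi\|<\varepsilon\ \text{ for all }a\in F\}$$
*has the following property. For each closed $Y'\subset Y$ there is a degree-preserving $H^*(Y')$-linear map*
$$\tau_{Y'}:H^*\big(\mathcal U\cap(Y'\times E)\big)\longrightarrow H^*(Y')$$
*with $\tau_{Y'}(1)=1$, and these maps commute with restriction.*

*Proof.* First, choose a finite set $F_0$ of $*$-polynomials in the generators such that each element of $F$ is within $\varepsilon/2$ of $F_0$. Choose $r$ and $\ell$ so that these polynomials have degree at most $\ell$ and involve no $s_k$ with $k>r$. Let $\mathbf F_\ell$ be the set of words of length less than $\ell$ in $1,\dots,r$. Put
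$$N=|F_0|\,|\mathbf F_\ell|,\qquad d_0=N+2.$$
None of these choices depends on $d$.

Let $\sigma=(y,\Gamma)\in Y\times\mathbf B$. The operator $S_k^*$ maps $V\oplus(W\otimes\delta_\emptyset)$ into $V$. It sends $w\otimes\delta_{k\alpha}$ to $w\otimes\delta_\alpha$, and it annihilates $w\otimes\delta_{l\alpha}$ for $l\ne k$. Induction on the degree therefore gives
$$(1-P)\lambda_\sigma(b)\xi=\sum_{\alpha\in\mathbf F_\ell}\zeta_{b,\alpha}(\sigma)\otimes\delta_\alpha,\qquad \zeta_{b,\alpha}(\sigma)\in DW_r\subset W_r\qquad(b\in F_0).$$
Relabel these continuous vector functions $\zeta_1,\dots,\zeta_N$. Choose orthonormal vectors $\xi_1,\dots,\xi_N$ in $V\ominus\mathbf C\xi$, and define
$$Z(\sigma):=\sum_{\nu=1}^N\langle\,\cdot\,,\zeta_\nu(\sigma)\rangle\,\xi_\nu\in E.$$

Secondly, define a continuous map $g:Y\times E\to\mathbf B$ and a closed set $\Sigma\subset Y\times\mathbf B$ by
$$g(y,\Gamma)=\kappa\big(\kappa\Gamma+Z(y,\kappa\Gamma)\big),\qquad \Sigma=\{(y,\Gamma):g(y,\Gamma)=\Gamma\}.$$
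We claim that $Z=0$ on $\Sigma$. At a point of $\Sigma$, the operator $\Gamma$ is the nearest point of $\mathbf B$ to $\Gamma+Z$. Hence
$$\operatorname{Re}\operatorname{Tr}(Z^*\Gamma)=\max_{\Gamma'\in\mathbf B}\operatorname{Re}\operatorname{Tr}(Z^*\Gamma')=\|Z\|_1.$$
Suppose $Z\ne0$, and take a singular value decomposition $Z=\sum_l t_l\langle\,\cdot\,,x_l\rangle x_l'$ with all $t_l>0$. The displayed equality forces $\langle\Gamma x_l,x_l'\rangle=1$ for every $l$. Thus $\|\Gamma x_l\|=1$, so $Dx_l=0$. But $x_l$ lies in the range of $Z^*$, which is spanned by the $\zeta_\nu$ and hence lies in the range of $D$. This is impossible because $D$ is self-adjoint. The claim follows.

Consequently $\lambda_\sigma(b)\xi\in V$ for $\sigma\in\Sigma$ and $b\in F_0$. Therefore $\Sigma\subset\mathcal U$.

Thirdly, let $M=\dim_{\mathbf R}E$, let $\theta$ generate $H^M(E,E\setminus\{0\})$, and put $\varphi(y,\Gamma)=\Gamma-g(y,\Gamma)$. Let $\mathcal U'$ and $\Sigma'$ be the parts of $\mathcal U$ and $\Sigma$ over $Y'$. Define $\tau_{Y'}$ as the composite
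$$\begin{aligned}
H^n(\mathcal U')&\xrightarrow{\ \smile\,\varphi^*\theta\ }H^{n+M}(\mathcal U',\mathcal U'\setminus\Sigma')\cong H^{n+M}\big(Y'\times E,(Y'\times E)\setminus\Sigma'\big)\\
&\longrightarrow H^{n+M}\big(Y'\times E,Y'\times(E\setminus\mathbf B)\big)\cong H^n(Y').
\end{aligned}$$
The first isomorphism is excision. The last is the inverse of the cross product with $\theta$. Every step is $H^*(Y')$-linear and natural in $Y'$.

Finally, $\Gamma-tg(y,\Gamma)\ne0$ for $\Gamma\notin\mathbf B$ and $0\le t\le1$. This homotopy shows that $\varphi^*\theta$ restricts to $1\times\theta$, so $\tau_{Y'}(1)=1$. ∎

**2.2. Families of paths in the sphere.** By a *family* over a space $X$ we mean a continuous map $\beta:X\times[0,1]\to S$ with $\beta(\cdot,0)=\xi$.

The loop space $\Omega S$ at $\xi$ is $(2d-3)$-connected. Let $\omega\in H^{2d-2}(\Omega S)$ be the cohomology suspension of the orientation class of $S$. It is primitive for reasons of degree. If two families $\beta,\gamma$ have the same endpoint function, let
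$$c(\beta,\gamma)\in H^{2d-2}(X)$$
be the pullback of $\omega$ by the map $X\to\Omega S$ given by $\beta$ followed by the reverse of $\gamma$. This class is natural in $X$ and invariant under homotopies fixing the endpoints. Since $\omega$ is primitive,
$$c(\beta,\delta)=c(\beta,\gamma)+c(\gamma,\delta).\tag{2}$$
If all paths of $\beta$ end at the same point $\eta$, put $c(\beta):=c(\beta,\delta)$, where $\delta$ is one fixed path from $\xi$ to $\eta$. The choice of $\delta$ is immaterial, since $S$ is simply connected.

A *$q$-gon* is a path made of $q$ minimal geodesic arcs, each with non-antipodal ends. We shall use two facts.

(a) *Suppose that two paths depend continuously on $x\in X$, have the same ends, and both avoid $-w(x)$, where $w:X\to S$ is continuous. Then they are homotopic with fixed ends, continuously in $x$.*

To see this, project stereographically from $-w(x)$ and interpolate linearly.

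(b) *Let $\beta$ be a family from $\xi$ to $\eta$, and let $q<2d-1$. Suppose that $X$ is covered by $k$ open sets, over each of which $\beta$ is homotopic with fixed ends to a family of $q$-gons with continuous vertices. Then $c(\beta)^{kq}=0$.*

Indeed, the $q$-gons from $\xi$ to $\eta$ are parametrized by an open subset of the product of $q-1$ copies of $S$. This is a manifold of dimension
$$(q-1)(2d-1)<q(2d-2).$$
So $c(\beta)^q$ vanishes on each of the $k$ open sets. The relative cup product then gives $c(\beta)^{kq}=0$.

Call a norm-continuous path $(b_t)_{0\le t\le1}$ in $\mathcal A$ *admissible* if
$$b_t^*b_t=e,\qquad b_0=e,\qquad b_1=u_me.$$
For example, $b_t=w_te$ is admissible for every unitary path $w_t$ from $1$ to $u_m$. For an admissible path, (1) shows that all $\lambda_\sigma(b_t)\xi$ are unit vectors.

If $x\in H$ is a unit vector and $\|(1-P)x\|<\varepsilon<1$, write $[x]:=Px/\|Px\|\in S$. Then
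$$\|[x]-x\|<2\varepsilon.\tag{3}$$

Let $Y_0\cong(\mathbf{CP}^{d-1})^m$ be the set of $y\in Y$ with $y_j=2p_j-1$ for rank one projections $p_j$. On $Y_0$ we have $e^{i\pi y_j}=-1$, so $f$ is the constant $\eta:=(-1)^m\xi$.

**2.3. Theorem.** *Let $(b_t)$ be admissible, let $F$ be a compact set containing all $b_t$, and let $0<\varepsilon<1$. Take $r$, $d\ge d_0$ and $\mathcal U$ as in Theorem 2.1, and define a family over $\mathcal U$ by*
$$\beta(\sigma,t):=[\lambda_\sigma(b_t)\xi].$$
*Let $\beta_0$ be its restriction to $\mathcal U_0:=\mathcal U\cap(Y_0\times E)$. Then $c(\beta_0)^m\ne0$.*

*Proof.* Let $\gamma$ be the family over $Y$, from $\xi$ to $f(y)$, obtained by concatenating the arcs
$$\gamma_j(t)=e^{i\pi ty_j}e^{i\pi y_{j-1}}\cdots e^{i\pi y_1}\xi\qquad(j=1,\dots,m).$$
Let $\gamma_0$ be its restriction to $Y_0$.

First, we show that $c(\gamma_0)^m\ne0$. Over $Y_0$,
$$\gamma_j(t)=(-1)^{j-1}\big(\cos(\pi t)\,\xi+i\sin(\pi t)(2p_j-1)\xi\big).$$
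This arc has fixed ends and depends only on $p_j$. Insert a fixed path and its reverse between consecutive arcs. Additivity gives $c(\gamma_0)=c_1+\dots+c_m$, where $c_j$ is pulled back from the top cohomology of the $j$th copy of $\mathbf{CP}^{d-1}$.

Up to sign, the value of this class on $[\mathbf{CP}^{d-1}]$ is the degree of the map from the suspension of $\mathbf{CP}^{d-1}$ to $S$ defined by $\gamma_j$. That degree is, up to sign, the degree of
$$\mathbf{CP}^{d-1}\longrightarrow\{w\in S:\langle w,\xi\rangle\in\mathbf R\}\cong S^{2d-2},\qquad p_j\longmapsto(2p_j-1)\xi.$$
This map collapses the hyperplane $\{p_j\xi=0\}$ to $-\xi$. It is a homeomorphism from the complement of the hyperplane onto the complement of $-\xi$: the inverse sends $w$ to the projection onto $\mathbf C(\xi+w)$. So the degree is $\pm1$. Since $c_j^2=0$,
$$c(\gamma_0)^m=m!\,c_1\cdots c_m\ne0.$$

Secondly, let $\operatorname{pr}:\mathcal U\to Y$ be the projection. By (1), the families $\beta$ and $\operatorname{pr}^*\gamma$ have the same endpoints. Put
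$$z:=c(\beta,\operatorname{pr}^*\gamma)\in H^{2d-2}(\mathcal U).$$
By (2), $c(\beta_0)=z|_{\mathcal U_0}+\operatorname{pr}^*c(\gamma_0)$. Since $Y$ is convex, $\tau_Y(z^k)=0$ for $k\ge1$. Theorem 2.1 now gives
$$\tau_{Y_0}\big(c(\beta_0)^m\big)=\sum_{k=0}^m\binom mk\,c(\gamma_0)^{m-k}\,\tau_Y(z^k)|_{Y_0}=c(\gamma_0)^m\ne0.\qquad∎$$

## 3. Factorizations of unitaries into exponentials

We now compare Theorem 2.3 with 2.2(b). In each application, the path, the set $F$ and the number $\varepsilon$ are fixed before $d$ is chosen.

**3.1. Theorem.** *Every admissible path has length at least $m\pi$. In particular,*
$$\operatorname{cel}(u_m)=m\pi\qquad\text{and}\qquad\operatorname{cel}(\mathcal A)=\infty.$$

*Proof.* Suppose that $(b_t)$ is admissible and has length $m\vartheta$ with $\vartheta<\pi$. Choose $0=t_0\le\dots\le t_m=1$ dividing it into arcs of length $\vartheta$. Apply Theorem 2.3 with
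$$F=\{b_t:0\le t\le1\},\qquad \varepsilon=\tfrac12\cos(\vartheta/2),\qquad d\ge d_0,\quad 2d-1>m.$$

For $t\in[t_{j-1},t_j]$, the unit vectors $\lambda_\sigma(b_t)\xi$ and $\lambda_\sigma(b_{t_{j-1}})\xi$ are joined in the unit sphere of $H$ by a path of length at most $\vartheta$. Their sum therefore has norm at least $2\cos(\vartheta/2)=4\varepsilon$. By (3),
$$\beta(\sigma,t)\ne-\beta(\sigma,t_{j-1}).$$
By 2.2(a), $\beta_0$ is homotopic to the family of $m$-gons with vertices $\beta(\sigma,t_j)$. So $c(\beta_0)^m=0$ by 2.2(b), contrary to Theorem 2.3.

If $w_t$ is a unitary path from $1$ to $u_m$, then the admissible path $w_te$ is no longer than $w_t$. Hence $\operatorname{cel}(u_m)\ge m\pi$. The definition of $u_m$ gives the reverse inequality. ∎

Theorem 3.1 does not limit the number of exponentials, because an exponent may have arbitrarily large norm. The next proof replaces each exponential arc, locally on the parameter space, by two geodesic arcs.

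**3.2. Theorem.** *If $u_m$ is a product of $n$ exponentials in $\mathcal A$, then $m<2n(n+1)$. In particular, $\operatorname{cer}(\mathcal A)=\infty$.*

*Proof.* Suppose that $u_m=e^{ia_n}\cdots e^{ia_1}$ with $a_j=a_j^*$. Choose $R\ge1$ with $\|a_j\|\le R$ for all $j$. Put $w_0=1$ and $w_j=e^{ia_j}\cdots e^{ia_1}$.

Let $(b_t)$ be the admissible path obtained by concatenating the arcs $e^{isa_j}w_{j-1}e$, $0\le s\le1$. Let $F$ consist of all $b_t$ and of the elements $(a_j+2R)w_{j-1}$. Apply Theorem 2.3 with $\varepsilon=1/(50R)$ and an even $d\ge d_0$ such that $2d-1>2n$. Since $d$ is even, the map
$$J(z_1,z_2,\dots,z_{d-1},z_d)=(-\bar z_2,\bar z_1,\dots,-\bar z_d,\bar z_{d-1})$$
sends every $v\in S$ to a unit vector orthogonal to $v$.

Fix $j$. For $\sigma\in\mathcal U_0$, write
$$a=\lambda_\sigma(a_j),\qquad v=\lambda_\sigma(w_{j-1})\xi,\qquad \mu=\langle av,v\rangle,\qquad \Delta_j(\sigma)=\|(a-\mu)v\|.$$
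The function $\Delta_j$ is continuous, and the $j$th arc of $\beta_0$ is $s\mapsto[e^{isa}v]$.

First, suppose that $\Delta_j<1/2$. For $0\le s\le1$ we have $\|e^{isa}v-e^{is\mu}v\|\le\Delta_j$. By (3),
$$\|[e^{isa}v]-e^{is\mu}[v]\|<\tfrac12+4\varepsilon<1.$$
So $[e^{isa}v]$ is never orthogonal to $[v]$. Hence the arc avoids $-J[v]$.

Secondly, suppose that $\Delta_j>1/4$. Put
$$\nu=\|(a+2R)v\|\in[R,3R],\qquad v'=\nu^{-1}(a+2R)v.$$
Then $v'$ is a unit vector and $\|(1-P)v'\|<\varepsilon$. The operator $a+2R$ is positive, so the spectral theorem gives
$$\|e^{isa}v+v'\|\ge\big\|\big(\nu^{-1}(a+2R)-1\big)v\big\|\ge\frac{\Delta_j}{\nu}>\frac1{12R}>4\varepsilon.$$
The second inequality holds because $t=\mu$ minimizes $\|(a-t)v\|$. By (3), the arc avoids $-[v']$.

Thirdly, choose distinct numbers $\vartheta_0,\dots,\vartheta_n$ in $(1/4,1/2)$, and put
$$X_k:=\{\sigma\in\mathcal U_0:\Delta_j(\sigma)\ne\vartheta_k\text{ for }j=1,\dots,n\}.$$
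These $n+1$ open sets cover $\mathcal U_0$. On $X_k$ define
$$x_j(\sigma)=\begin{cases}J[v]&\text{if }\Delta_j(\sigma)<\vartheta_k,\\ [v']&\text{if }\Delta_j(\sigma)>\vartheta_k.\end{cases}$$
This is a continuous map $X_k\to S$, and the $j$th arc avoids $-x_j(\sigma)$. By 2.2(a), that arc is homotopic with fixed ends to the $2$-gon through $x_j(\sigma)$.

Thus $\beta_0$ is homotopic over each $X_k$ to a family of $2n$-gons. By 2.2(b), $c(\beta_0)^{2n(n+1)}=0$. Theorem 2.3 gives $m<2n(n+1)$. ∎

The projections $p$ and $1-p$ each dominate a projection equivalent to $1$, so both are full and properly infinite.

**3.3. Corollary.** *The rectifiable distance from $p$ to $u_mpu_m^*$ lies between $(m-1)\pi$ and $m\pi$. Hence the path component of $p$ in the Grassmann space of $\mathcal A$ has infinite diameter.*

*Proof.* For the upper bound, conjugate $p$ along the path defining $u_m$. Use $\|hq-qh\|\le\|h\|$, valid for a self-adjoint $h$ and a projection $q$.

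For the lower bound, consider a path of projections of length $L$ from $p$ to $u_mpu_m^*$. If $q,q'$ are projections at a small distance $\delta$, then $x=q'q+(1-q')(1-q)$ satisfies
$$xq=q'x,\qquad \|x-1\|=\delta,\qquad x^*x=1-(q-q')^2.$$
So the unitary $x|x|^{-1}$ conjugates $q$ to $q'$ and has a logarithm of norm $\delta+O(\delta^2)$. Given $\varepsilon>0$, a fine subdivision therefore yields a unitary path $w_t$ of length at most $L+\varepsilon$ with $w_0=1$ and $w_1pw_1^*=u_mpu_m^*$.

The unitary $g=w_1^*u_m$ commutes with $p$. Hence $e$ and $ge$ have range projection $e$, while $s_1e$ has range under $p$. Concatenate the paths
$$(\cos t)\,e+(\sin t)\,s_1e,\qquad(\cos t)\,s_1e+(\sin t)\,ge\qquad(0\le t\le\pi/2)$$
and the path $w_tge$. The result is admissible and has length at most $\pi+L+\varepsilon$. Theorem 3.1 gives $L\ge(m-1)\pi$. ∎

The first algebra in the next corollary is the test algebra of [BRR]. The second is obtained from $\mathcal O_\infty$ by freely adjoining one projection.

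**3.4. Corollary.** *The full free products $\mathcal O_\infty*\mathcal O_\infty$ and $\mathcal O_\infty*\mathbf C^2$ have infinite exponential length and infinite exponential rank.*

*Proof.* A surjective homomorphism maps $U_0$ onto $U_0$, preserves exponentials, and does not increase lengths. So it suffices to show that $\mathcal A$ is a quotient of both algebras.

The elements $t_j=s_je^{ih_j}$ are isometries with orthogonal ranges, and $s_j^*t_j=e^{ih_j}$ determines $h_j$ by functional calculus. Hence two copies of $\mathcal O_\infty$ generate $\mathcal A$.

Next, put $h=\sum_j2^{-j}s_jh_js_j^*$ and $v=s_1\cos(h/2)+s_2\sin(h/2)$. Then $v$ is an isometry, so $q=vv^*$ is a projection. We have $2s_1^*qs_2=\sin h$, $\|h\|\le1/2$, and $s_j^*hs_j=2^{-j}h_j$. Hence $\mathcal O_\infty$ and $q$ generate $\mathcal A$. ∎

**3.5. Corollary.** *Let $B$ be properly infinite with $\operatorname{cel}(B)=\infty$. Then no free ultrapower $B_\omega$ over $\mathbf N$ is $K_1$-injective. In particular, $\mathcal A$ is $K_1$-injective and $\mathcal A_\omega$ is not.*

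*Proof.* Choose isometries $s_k\in B$ with orthogonal ranges. For $u\in U_0(B)$, put $\hat u=s_1us_1^*+1-s_1s_1^*$.

We recall the standard argument that $\operatorname{cel}(\hat u)\le2\pi$. Choose unitaries $u=v_0,v_1,\dots,v_N=1$ with consecutive terms close. Then $u\oplus1_{2N}$ is close to
$$\operatorname{diag}(v_0,v_0^*,\dots,v_{N-1},v_{N-1}^*,1)\cdot\operatorname{diag}(1,v_1,v_1^*,\dots,v_N,v_N^*).$$
Each factor is joined to $1$ by the usual rotation path, of length at most $\pi$. Transporting the paths to $B$ by $s_1,\dots,s_{2N+1}$ proves the bound.

Now take $x_m\in U_0(B)$ with $\operatorname{cel}(x_m)\to\infty$. Then $\operatorname{cel}(x_m\hat x_m^*)\to\infty$. Let $x=(x_m)\in B_\omega$. The unitary $x\hat x^*$ has class zero in $K_1(B_\omega)$. If it belonged to $U_0(B_\omega)$, it would be a finite product of exponentials. Lifting the exponents would bound $\operatorname{cel}(x_m\hat x_m^*)$ on a set belonging to $\omega$, a contradiction. ∎

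**3.6. Remarks.**

(i) Corollary 3.5 recovers the main theorem of [PI], which is not used above. It also shows that $K_1$-injectivity of all properly infinite algebras would have forced them to have finite exponential length. I have not compared the present method with that of [PI]. For other recent results on $K_1$-injectivity see [Sz, To].

(ii) Several ingredients of Section 2 are classical. The isometries $S_k$ are the Frazho–Bunce–Popescu dilation of a row contraction [Po]. The use of a fixed point theorem to force a section over a ball to vanish goes back to Dixmier and Douady [DD]. The map $\tau$ is Dold's fixed point transfer [Do], and the arcs indexed by $\mathbf{CP}^{d-1}$ come from Bott's generating varieties [Bo]. Topological lower bounds for exponential rank are due to Phillips [Ph1], and finite-dimensional topological obstructions inside infinite $C^*$-algebras to Rørdam [Rø]. The feature of Theorem 2.1 that matters here is that the number of vectors to be annihilated does not depend on $d$.

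(iii) Ando and Matsuzawa [AM] proved that, for separable unital $B$, the group $U_0(B)$ has Rosendal's property (OB) if and only if $\operatorname{cel}(B)<\infty$. So the connected Polish group $U(\mathcal A)$ fails (OB), although $\mathcal A$ has no tracial state.

(iv) The algebra $\mathcal A$ is not simple. It contains no unital copy of $\mathcal O_2$, since it has $\mathcal O_\infty$ as a quotient. The arguments above do not address properly infinite algebras that are simple, nuclear, or contain $\mathcal O_2$ unitally.

## References

[AM] H. Ando and Y. Matsuzawa, *Polish groups of unitaries*, arXiv:1906.05477.

[BRR] E. Blanchard, R. Rohde and M. Rørdam, *Properly infinite $C(X)$-algebras and $K_1$-injectivity*, J. Noncommut. Geom. **2** (2008).

[Bo] R. Bott, *The space of loops on a Lie group*, Michigan Math. J. **5** (1958).

[Cu] J. Cuntz, *$K$-theory for certain $C^*$-algebras*, Ann. of Math. **113** (1981).

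[DD] J. Dixmier and A. Douady, *Champs continus d'espaces hilbertiens et de $C^*$-algèbres*, Bull. Soc. Math. France **91** (1963).

[Do] A. Dold, *The fixed point transfer of fibre-preserving maps*, Math. Z. **148** (1976).

[Ph1] N. C. Phillips, *How many exponentials?*, Amer. J. Math. **116** (1994).

[Ph2] N. C. Phillips, *Approximation by unitaries with finite spectrum in purely infinite $C^*$-algebras*, J. Funct. Anal. **120** (1994).

[Ph3] N. C. Phillips, *A survey of exponential rank*, Contemp. Math. **167** (1994).

[Ph4] N. C. Phillips, *Real rank and exponential length of tensor products with $\mathcal O_\infty$*, J. Operator Theory **47** (2002).

[PI] *Proper infiniteness does not imply $K_1$-injectivity*, arXiv:2612.11305.

[Po] G. Popescu, *Isometric dilations for infinite sequences of noncommuting operators*, Trans. Amer. Math. Soc. **316** (1989).

[Ri] J. R. Ringrose, *Exponential length and exponential rank in $C^*$-algebras*, Proc. Roy. Soc. Edinburgh Sect. A **121** (1992).

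[Rø] M. Rørdam, *A simple $C^*$-algebra with a finite and an infinite projection*, Acta Math. **191** (2003).

[Sz] G. Szabó, *The uniqueness theorem for Kasparov theory*, arXiv:2601.23029.

[To] A. S. Toms, *A simple $C^*$-algebra which is not $K_1$-injective*, arXiv:2609.09535.

[Zh1] S. Zhang, *Exponential rank and exponential length of operators on Hilbert $C^*$-modules*, Ann. of Math. **137** (1993).

[Zh2] S. Zhang, *Rectifiable diameters of the Grassmann spaces of von Neumann algebras and certain $C^*$-algebras*, Pacific J. Math. **177** (1997).
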